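\documentclass[a4paper, reqno]{amsart}

\usepackage{amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\theenumi}{{\rm \roman{enumi}}}
\def\Rl{{\mathbb{R}}}
\def\Zl{{\mathbb{Z}}}
\def\aM{{\mathcal{M}}}
\def\sH{{\mathcal{H}}}
\def\sL{{\mathcal{L}}}
\def\Comp{{\mathcal{K}}}
\def\Fred{{\mathcal{F}}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spf}{sf}

\begin{document}

\title[A short proof of the spectral flow formula]{A short proof of the
  Carey--Potapov--Sukochev \\ formula for spectral flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\noindent{\bf Abstract}.
Answering a question that goes back to Singer, Carey, Potapov and
Sukochev expressed the spectral flow along a norm differentiable path of
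bounded self adjoint Breuer--Fredholm operators as the integral of a one
form plus a contribution from the endpoints. We derive their theorem,
under its original hypotheses, directly from the definition of spectral
flow. Locally, one constant trace class perturbation opens a gap in the
spectrum of the path. Comparing the path with its perturbation computes
both the spectral flow and the integral, by cyclicity of the trace.
Double operator integrals, winding numbers and homotopy invariance are
not used. We also give a brief deduction of the formula for unbounded
operators.

\section{Introduction}

Spectral flow, familiar from the work of Atiyah, Patodi and Singer
\cite{APS}, measures the net amount of spectrum that crosses zero along
a path of self adjoint Fredholm operators. Singer's address \cite{Si}
suggested that it should be the integral of a one form. Formulae of this
kind were found on affine spaces of perturbations by Getzler \cite{G}.
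After Phillips \cite{Ph} had defined spectral flow analytically in
semifinite von Neumann algebras, they were extended to that setting by
Carey and Phillips \cite{CP1,CP2}, by Azamov, Carey and Sukochev
\cite{ACS} and by Wahl \cite{W2}. Accounts of the subject are given in
\cite{BCPRSW,DSW}.

The formula for an arbitrary norm differentiable path is the main
theorem of Carey, Potapov and Sukochev \cite[Theorem~3]{CPS}. It assumes
only as much summability as is needed to write it down. Their proof uses
double operator integrals to establish a Poincar\'e lemma for the one
form. They then normalise the essential spectrum, deform the path to a
segment between two symmetries, and reduce to a computation in a finite
algebra taken from \cite{BCPRSW}. A second route, due to Wahl \cite{W2},
was adapted to bounded paths by Azzali and Wahl \cite[Appendix~A]{AW}.
It allows weaker differentiability but requires stronger summability, so
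it does not yield the theorem of \cite{CPS}. It also rests on a homotopy
invariant winding number, which is identified with Phillips' spectral
flow by the same reduction to symmetries. Wahl's argument in \cite{W1},
which compresses to finite dimensional spectral subspaces, needs
discrete spectrum. The proof given here requires none of these
constructions.

The idea is visible in a special case. Let $F_t$ be a path of self
adjoint $\tau$-Fredholm operators and let $P_t$ be the nonnegative
spectral projection of $F_t$. Let $\phi$ be a smooth function which
rises from $0$ to $1$ strictly inside the gap in the essential spectrum,
and put $h=\phi'$. On a short interval of time there is a \emph{constant}
trace class operator $K$ such that $F_t+K$ has no spectrum where $\phi$
is rising. Then $Q_t=\phi(F_t+K)$ is a norm continuous path of
projections, and on that interval
\begin{align*}
  \text{the spectral flow}
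    &\ \text{ is the increment of }\ \tau(P_t-Q_t),\\
  \textstyle\int\tau(\dot F_t\,h(F_t))\,dt
    &\ \text{ is the increment of }\ \tau(\phi(F_t)-Q_t).
\end{align*}
On subtracting, $Q_t$ disappears and the formula remains. In geometric
terms, $F\mapsto\tau(\phi(F)-\phi(F+K))$ is an explicit local potential
for the one form $X\mapsto\tau(Xh(F))$. One passage to the limit then
allows the support of $h$ to reach the essential spectrum.

The ingredients have a history. Computing spectral flow against an
invertible perturbation is the method of spectral sections and
trivialising operators \cite{MP,DZ,W3}. Our choice of $K$ occurs in
\cite[\S2]{AW}, where it serves to compare spectral flow with an index.
Lemma~\ref{IndexLemma} is a variant of the Calder\'on--Fedosov
parametrix formula and of the trace formula for a pair of projections
\cite{ASS,CP1}. The measure in Lemma~\ref{MeasureLemma} is the spectral
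average of Birman and Solomyak \cite{BS}. It is known to be absolutely
continuous (see \cite{ACDS}), but we need only the much easier fact that
it has no atoms. Our contribution is to use the same perturbation $K$ to
integrate the one form, and to truncate $h$ in a way that respects the
weak endpoint hypothesis of \cite{CPS}. All the lemmas are proved here.

Section~\ref{sec:prelim} fixes notation. The main theorem is proved in
Section~\ref{sec:bounded} from three lemmas on traces, which are
verified in Section~\ref{sec:traces}. Sections~\ref{sec:unbounded}
and~\ref{sec:graph} treat unbounded operators and play no part in the
proof of the main theorem.

\section{Spectral flow in a semifinite algebra}
\label{sec:prelim}

Let $\aM$ be a von Neumann algebra on a Hilbert space $\sH$, with a
normal semifinite faithful trace $\tau$. We write $\|\cdot\|$ for the
operator norm, $\|\cdot\|_1$ for the norm of $L^1(\aM)$, and $\sL^1$ for
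the ideal $\aM\cap L^1(\aM)$, which is complete in the norm
$\|\cdot\|+\|\cdot\|_1$. For $V\in L^1(\aM)$ and $X,Y\in\aM$ we have
$$ \|XVY\|_1\le\|X\|\,\|V\|_1\|Y\|,\qquad \tau(XV)=\tau(VX). $$
By \emph{normality} we shall mean that $\tau(VX_n)\to\tau(VX)$ whenever
$X_n\to X$ strongly and boundedly.

Let $\Comp$ be the ideal of $\tau$-compact operators, that is, the norm
closure of $\sL^1$, and let $\pi:\aM\to\aM/\Comp$ be the quotient map.
The set $\Fred_*$ of self adjoint $\tau$-Fredholm operators consists of
those $F=F^*\in\aM$ for which $\pi(F)$ is invertible. The distance from
$0$ to the spectrum of $\pi(F)$ is $\delta_F=\|\pi(F)^{-1}\|^{-1}$ (it
is $+\infty$ if $\tau$ is finite). We have
\begin{equation}
  \label{Finite}
  E=\chi_{[-b,b]}(F)\in\sL^1,\qquad 0\le b<\delta_F.
\end{equation}
Indeed, $E=Eu(F)$ for a continuous $u$ vanishing on the spectrum of
$\pi(F)$, so $E\in\Comp$. If $L\in\sL^1$ and $\|E-L\|<1$, then $ELE$ is
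invertible in $E\aM E$, whence $E\in\sL^1$.

For projections $P_0,P_1\in\aM$ put $T=P_0P_1$, and let $N$ and $N'$ be
the projections onto $\ker T\cap P_1\sH$ and $\ker T^*\cap P_0\sH$. When
they have finite trace,
$$ \ind(P_0P_1)=\tau(N)-\tau(N'). $$
Write $\chi=\chi_{[0,\infty)}$. If $t\in[0,1]\mapsto F_t\in\Fred_*$ is
norm continuous and $P_t=\chi(F_t)$, Phillips' definition
\cite{Ph,BCPRSW} reads
\begin{equation}
  \label{SFdef}
  \spf(F_t)=\sum_{i=1}^k\ind(P_{t_{i-1}}P_{t_i}),
\end{equation}
where $0=t_0<\dots<t_k=1$ is any sufficiently fine partition. We use no
other property of spectral flow or of the index.

\section{The formula for bounded operators}
\label{sec:bounded}

To an integrable function $h$ on $\Rl$ we attach the functions
\begin{equation}
  \label{PhiAndF}
  \phi(x)=\int_{-\infty}^x h(y)\,dy,\qquad f=\chi-\phi.
\end{equation}

\begin{theorem}[{\cite[Theorem~3]{CPS}}]
  \label{Main}
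  Let $t\in[0,1]\mapsto F_t\in\Fred_*$ be piecewise $C^1$ in the
  operator norm and put $\delta=\min_t\delta_{F_t}$. Suppose that
  $h\ge0$ is a $C^2$-function with support in $[-\delta,\delta]$ and
  that
  \begin{enumerate}
  \item $\int_\Rl h(x)\,dx=1$; \label{Hi}
  \item $\int_0^1\|\dot F_t\,h(F_t)\|_1\,dt<\infty$; \label{Hii}
  \item $f(F_1)-f(F_0)\in L^1(\aM)$. \label{Hiii}
  \end{enumerate}
  Then
  \begin{equation}
    \label{Formula}
    \spf(F_t)=\int_0^1\tau\bigl(\dot F_t\,h(F_t)\bigr)\,dt
      +\tau\bigl(f(F_1)-f(F_0)\bigr).
  \end{equation}
\end{theorem}

\begin{remark}
  In the notation of \cite{CPS}, $H=\phi-\frac12$ and
  $B_j=2\chi(F_j)-1$, so that $f(F_j)=\frac12B_j-H(F_j)$. The hypotheses
  above are therefore exactly those of \cite{CPS}. The arXiv text of
  that paper prints the endpoint term with the opposite sign, which is a
  slip. To see this, take $F_t=\frac{1+t}4\oplus J$ on
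  $\mathbb C\oplus\ell^2$, with $J$ a symmetry, and $h>0$ on $(-1,1)$.
  The spectral flow is $0$, the integral is
  $c=\phi(\frac12)-\phi(\frac14)>0$, and $\tau(f(F_1)-f(F_0))=-c$. The
  sign in~\eqref{Formula} agrees with \cite[\S1]{W1}.
\end{remark}

We need three facts about trace class differences. Their proofs are in
Section~\ref{sec:traces}.

\begin{lemma}
  \label{IndexLemma}
  Let $P_j,Q_j\in\aM$ be projections with $P_j-Q_j\in\sL^1$, $j=0,1$. If
  $\|Q_0-Q_1\|<1$, then
  $$ \ind(P_0P_1)=\tau(P_1-Q_1)-\tau(P_0-Q_0). $$
\end{lemma}

\begin{lemma}
  \label{DerivativeLemma}
  Let $A_t,B_t$ be $C^1$-paths of self adjoint elements of $\aM$ on a
  compact interval, with $A_t-B_t=V_0+tV$ for some $V_0,V\in\sL^1$. If
  $u\in C^3(\Rl)$, then
  \begin{equation}
    \label{Derivative}
    \frac d{dt}\,\tau\bigl(u(A_t)-u(B_t)\bigr)
      =\tau\bigl(\dot A_t\,u'(A_t)-\dot B_t\,u'(B_t)\bigr).
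  \end{equation}
  Both traces are taken of elements of $\sL^1$, and the right hand side
  is continuous in $t$.
\end{lemma}

\begin{lemma}
  \label{MeasureLemma}
  Let $A,B\in\aM$ be self adjoint contractions with $A-B\in\sL^1$. There
  is a finite signed measure $\mu$ on $[-1,1]$, without atoms, such that
  $$ \tau\bigl(u(A)-u(B)\bigr)=\int u'\,d\mu,\qquad u\in C^3(\Rl). $$
\end{lemma}

We begin with functions $h$ supported away from the essential spectrum.

\begin{theorem}
  \label{Interior}
  Let $F_t$ and $\delta$ be as in Theorem~\ref{Main}. If $h$ is a real
  $C^2$-function of integral $1$ supported in $[-a,a]$, where
  $a<\delta$, then $h(F_t),f(F_t)\in\sL^1$ for all $t$
  and~\eqref{Formula} holds.
\end{theorem}

\begin{proof}
  The functions $h$ and $f$ are bounded and vanish outside $[-a,a]$, so
  the first assertion follows from~\eqref{Finite}.

  Fix $b\in(a,\delta)$. Given $s\in[0,1]$, put
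  $$ K=2b\,\chi_{[-b,b]}(F_s)\in\sL^1. $$
  The spectrum of $F_s+K$ misses $(-b,b)$. Hence that of $F_t+K$ misses
  $[-a,a]$ as long as $\|F_t-F_s\|<b-a$. For such $t$ we have
  $h(F_t+K)=0$, and $Q_t=\phi(F_t+K)$ is a projection depending norm
  continuously on $t$.

  By compactness, we may choose the partition in~\eqref{SFdef} so that
  on each of its intervals $[\alpha,\beta]$ the path is $C^1$ and a
  single such $K$ serves. Refining it while keeping the operators $K$,
  we also obtain $\|Q_\alpha-Q_\beta\|<1$. On $[\alpha,\beta]$ write
  $$ P_t-Q_t=f(F_t)+\bigl(\phi(F_t)-\phi(F_t+K)\bigr). $$
  By Lemma~\ref{DerivativeLemma} the last term lies in $\sL^1$, and
  \begin{equation}
    \label{Potential}
    \frac d{dt}\,\tau\bigl(\phi(F_t)-\phi(F_t+K)\bigr)
      =\tau\bigl(\dot F_t\,h(F_t)\bigr).
  \end{equation}
  Lemma~\ref{IndexLemma} now gives
  \begin{align*}
    \ind(P_\alpha P_\beta)
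      &=\tau(P_\beta-Q_\beta)-\tau(P_\alpha-Q_\alpha)\\
      &=\tau\bigl(f(F_\beta)-f(F_\alpha)\bigr)
        +\int_\alpha^\beta\tau\bigl(\dot F_t\,h(F_t)\bigr)\,dt.
  \end{align*}
  Summing over the partition proves~\eqref{Formula}.
\end{proof}

In Theorem~\ref{Main} the operators $f(F_0)$ and $f(F_1)$ need not
belong to $\sL^1$ separately. We therefore truncate $h$ in such a way
that the new endpoint operators are smooth functions of the old ones.

\begin{proof}[Proof of Theorem~\ref{Main}]
  Choose smooth even $1$-periodic functions $\rho_n:\Rl\to[0,2]$ of mean
  $1$, each vanishing near $\Zl$, such that $\rho_n\to1$ pointwise on
  $\Rl\setminus\Zl$. The primitive $\psi_n(y)=\int_0^y\rho_n$ is odd and
  satisfies $\psi_n(y+1)=\psi_n(y)+1$. Put
  $$ h_n=(\psi_n\circ\phi)'=(\rho_n\circ\phi)\,h. $$
  This is a $C^2$-function of integral $1$. Its support is a compact
  subset of $(-\delta,\delta)$, because $\phi$ tends to $0$ and $1$ at
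  the ends of that interval. As $\chi$ takes integer values, the
  function attached to $h_n$ by~\eqref{PhiAndF} in place of $f$ is
  $\chi-\psi_n\circ\phi=\psi_n\circ f$. With $A=f(F_1)$ and $B=f(F_0)$,
  Theorem~\ref{Interior} thus gives
  $$ \spf(F_t)=\int_0^1\tau\bigl(\dot F_t\,h(F_t)\,
       \rho_n(\phi(F_t))\bigr)\,dt
     +\tau\bigl(\psi_n(A)-\psi_n(B)\bigr). $$

  Let $n\to\infty$. The integrand is dominated by
  $2\|\dot F_t\,h(F_t)\|_1$. Where this bound is finite, the integrand
  tends by normality to
  $$ \tau\bigl(\dot F_t\,h(F_t)\,\chi_{(0,1)}(\phi(F_t))\bigr)
     =\tau\bigl(\dot F_t\,h(F_t)\bigr); $$
  here we use that $h=\phi'$ vanishes wherever $\phi$ takes one of its
  extreme values $0,1$. By~(\ref{Hii}) and dominated convergence, the
  integral tends to the one in~\eqref{Formula}.

  By~(\ref{Hiii}), Lemma~\ref{MeasureLemma} applies to $A$ and $B$.
  Since $\mu$ has no atoms, $\rho_n\to1$ boundedly and $|\mu|$-almost
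  everywhere, and so
  \begin{equation*}
    \tau\bigl(\psi_n(A)-\psi_n(B)\bigr)=\int\rho_n\,d\mu
    \longrightarrow\int1\,d\mu=\tau(A-B). \qedhere
  \end{equation*}
\end{proof}

The geometric form of the result \cite[Corollary~7]{CPS} can be read off
from~\eqref{Potential} and Theorem~\ref{Interior}.

\begin{corollary}
  Let $h$ be a real $C^2$-function of integral $1$ supported in
  $[-a,a]$. On the open set $\{F\in\Fred_*:\delta_F>a\}$ the one form
  $\theta_F(X)=\tau(Xh(F))$ is closed: near each point it has a
  potential $F\mapsto\tau(\phi(F)-\phi(F+K))$ with $K\in\sL^1$. If the
  endpoints of a piecewise $C^1$-path in this set are unitarily
  equivalent in $\aM$, then the integral of $\theta$ along the path is
  its spectral flow.
\end{corollary}

\section{The formula for unbounded operators}
\label{sec:unbounded}

In this section $D_t$, $t\in[0,1]$, are self adjoint operators
affiliated with $\aM$, with $\tau$-compact resolvents and a common
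domain. We assume that the path is piecewise $C^1$ in the graph norm,
that is, $t\mapsto D_t(1+D_0^2)^{-1/2}$ is piecewise $C^1$ in the
operator norm. By definition $\spf(D_t)=\spf(F_t)$, where
$$ F_t=\vartheta(D_t),\qquad \vartheta(x)=x(1+x^2)^{-1/2}. $$

\begin{theorem}[{cf.\ \cite[Theorem~9]{CPS}}]
  \label{Unbounded}
  Let $g\ge0$ be a $C^2$-function on $\Rl$ of integral $1$, and put
  $f(x)=\chi(x)-\int_{-\infty}^xg$. If
  $\int_0^1\|\dot D_t\,g(D_t)\|_1\,dt<\infty$ and
  $f(D_1)-f(D_0)\in L^1(\aM)$, then
  $$ \spf(D_t)=\int_0^1\tau\bigl(\dot D_t\,g(D_t)\bigr)\,dt
     +\tau\bigl(f(D_1)-f(D_0)\bigr). $$
\end{theorem}

As in \cite{CPS}, this reduces to the bounded case once $F_t$ is known
to be differentiable. The following lemma, whose first assertion is due
to Carey, Potapov and Sukochev \cite[\S6]{CPS}, is proved in
Section~\ref{sec:graph}.

\begin{lemma}
  \label{RieszLemma}
  The path $F_t=\vartheta(D_t)$ is piecewise $C^1$ in the operator norm,
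  and
  $\tau(\dot F_t\,k(D_t))=\tau(\dot D_t\,\vartheta'(D_t)\,k(D_t))$ for
  every $k\in C_c(\Rl)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{Unbounded}]
  Since $1-F_t^2$ is $\tau$-compact, $\delta_{F_t}\ge1$. If $g$ has
  compact support, then $g=(h\circ\vartheta)\,\vartheta'$ for a
  $C^2$-function $h$ of integral $1$ with compact support in $(-1,1)$.
  The formula then follows from Theorem~\ref{Interior} and
  Lemma~\ref{RieszLemma} with $k=h\circ\vartheta$. For general $g$,
  repeat the proof of Theorem~\ref{Main} with $D_t$, $g$, $+\infty$ in
  place of $F_t$, $h$, $\delta$, and with the case just proved in place
  of Theorem~\ref{Interior}.
\end{proof}

\section{Trace class differences}
\label{sec:traces}

We now prove the three lemmas of Section~\ref{sec:bounded}.

\begin{proof}[Proof of Lemma~\ref{IndexLemma}]
  Put $T=P_0P_1$ and $S=Q_0Q_1$, so that $T-S\in\sL^1$. The operator
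  $Z=1-(Q_0-Q_1)^2$ is invertible and commutes with $Q_0$ and $Q_1$.
  Since $ZQ_1=S^*S$ and $ZQ_0=SS^*$, the operator $R=Z^{-1}S^*$
  satisfies $RS=Q_1$ and $SR=Q_0$. Therefore
  \begin{align*}
    X&:=P_1-RT=(P_1-Q_1)-R(T-S),\\
    Y&:=P_0-TR=(P_0-Q_0)-(T-S)R
  \end{align*}
  belong to $\sL^1$, and
  $\tau(X)-\tau(Y)=\tau(P_1-Q_1)-\tau(P_0-Q_0)$.

  With $N,N'$ as in Section~\ref{sec:prelim}, we have $N=XN$ and
  $N'=N'Y$, so both lie in $\sL^1$. For $\epsilon>0$ put
  $T_\epsilon=(T^*T+\epsilon)^{-1}T^*$. From $TX=YT$ we get
  $\tau(XT_\epsilon T)=\tau(TT_\epsilon Y)$. As $\epsilon\to0$, the
  contractions $T_\epsilon T$ and $TT_\epsilon$ tend strongly to $P_1-N$
  and $P_0-N'$. Since $XP_1=X$ and $P_0Y=Y$, normality yields
  $\tau(X)-\tau(N)=\tau(Y)-\tau(N')$, as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{DerivativeLemma}]
  If $X-X'$ and $Y-Y'$ lie in $\sL^1$, then, writing
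  $XY-X'Y'=(X-X')Y+X'(Y-Y')$, we see that
  \begin{equation}
    \label{Cyclic}
    \tau(XY-X'Y')=\tau(YX-Y'X').
  \end{equation}
  We drop the index $t$. The path
  $A^n-B^n=\sum_{j=0}^{n-1}A^j(A-B)B^{n-1-j}$ is $C^1$ in $\sL^1$. Its
  derivative may be computed in $\aM$, where it equals
  $$ \sum_{j=0}^{n-1}\bigl(A^j\dot AA^{n-1-j}-B^j\dot BB^{n-1-j}\bigr). $$
  By~\eqref{Cyclic} every summand has trace
  $\tau(\dot AA^{n-1}-\dot BB^{n-1})$. This proves the lemma for
  polynomials.

  To pass to general $u$ we use a standard estimate. Let $I$ be a
  compact interval containing the spectra of all $A_t$ and $B_t$. Any
  $v\in C^2(I)$ has a compactly supported $C^2$ extension
  $v(x)=\int\hat v(s)e^{isx}\,ds$ with
  $\int|s\hat v(s)|\,ds\le c_I\|v\|_{C^2(I)}$, by the Cauchy--Schwarz
  inequality and Plancherel's theorem. Duhamel's formula
  $e^{isA}-e^{isB}=i\int_0^se^{irA}(A-B)e^{i(s-r)B}\,dr$ then gives
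  $$ \|v(A)-v(B)\|_1\le c_I\,\|v\|_{C^2(I)}\,\|A-B\|_1. $$
  Moreover $\dot Av(A)-\dot Bv(B)=Vv(A)+\dot B(v(A)-v(B))$. Thus both
  operators in~\eqref{Derivative} have trace norm at most a constant
  times $\|u\|_{C^3(I)}$, uniformly in $t$. If polynomials tend to $u$
  in $C^3(I)$, both traces therefore converge uniformly, and the lemma
  follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{MeasureLemma}]
  Put $V=A-B$, and let $\mu$ represent the bounded functional
  $v\mapsto\int_0^1\tau(Vv(B+tV))\,dt$ on $C[-1,1]$. The required
  identity is the integral of~\eqref{Derivative} for $A_t=B+tV$ and
  $B_t=B$.

  Fix $c\in[-1,1]$ and let $r_\epsilon(x)=i\epsilon/(x-c+i\epsilon)$.
  Then $|r_\epsilon|\le1$ and $r_\epsilon\to\chi_{\{c\}}$ pointwise as
  $\epsilon\to0$. For $u(x)=\epsilon^2/(x-c+i\epsilon)$ we have
  $u'=r_\epsilon^2$ and, by the resolvent identity,
  $u(A)-u(B)=r_\epsilon(A)Vr_\epsilon(B)$. Hence
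  $\int r_\epsilon^2\,d\mu=\tau(Vr_\epsilon(B)r_\epsilon(A))$. By
  normality, in the limit
  $$ \mu(\{c\})=\tau\bigl(\chi_{\{c\}}(A)\,(A-B)\,
       \chi_{\{c\}}(B)\bigr). $$
  The operator under the trace is
  $(c-c)\,\chi_{\{c\}}(A)\chi_{\{c\}}(B)=0$.
\end{proof}

\section{Paths differentiable in the graph norm}
\label{sec:graph}

It remains to prove Lemma~\ref{RieszLemma}. We do so by expanding
$\vartheta(D+V)$ in powers of $V$. Resolvent integrals and interpolation
are the usual tools for studying the continuity of this map (compare
\cite{CP1,Le}), and the interpolation step also appears in
\cite[\S6]{CPS}.

\begin{proof}[Proof of Lemma~\ref{RieszLemma}]
  Fix $s\in[0,1]$ and put $D=D_s$, $\Lambda=(1+D^2)^{1/4}$. Consider the
  real Banach space of symmetric operators $V$ on $\dom D$ with
  $\|V\|_D:=\|V\Lambda^{-2}\|<\infty$. The graph norms of $D$ and $D_0$
  are equivalent, so $t\mapsto D_t-D$ is a piecewise $C^1$-path in this
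  space.

  For $\xi,\eta$ in bounded spectral subspaces of $D$, the function
  $\langle V\Lambda^{-2z}\xi,\Lambda^{2\bar z-2}\eta\rangle$ is bounded
  by $\|V\|_D\|\xi\|\|\eta\|$ on the line $\Re z=1$ and, since $V$ is
  symmetric, on $\Re z=0$. By the three lines theorem,
  $\Lambda^{-1}V\Lambda^{-1}$ extends from these subspaces to an
  operator $W$ with $\|W\|\le\|V\|_D$.

  For real $\lambda\ne0$ put
  $R=R_\lambda=(D+i\,\mathrm{sgn}(\lambda)\sqrt{1+\lambda^2})^{-1}$. The
  spectral theorem gives
  $$ \vartheta(D)\xi=\lim_{L\to\infty}\frac1\pi\int_{-L}^LR\xi\,d\lambda,
     \qquad \|\Lambda^2R\|\le1,\qquad
     \int_\Rl\|\Lambda R\xi\|^2\,d\lambda=\pi\|\xi\|^2, $$
  and the last identity holds for $(\Lambda R)^*$ too. Since
  $\Lambda^{-1}VR=W\Lambda R$, we have
  $$ RV_1R\cdots V_nR=(\Lambda R)\,W_1(\Lambda^2R)W_2\cdots
     (\Lambda^2R)W_n\,(\Lambda R). $$
  By the Cauchy--Schwarz inequality, the integral
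  $$ \Theta_n(V_1,\dots,V_n)=\frac{(-1)^n}\pi
     \int_\Rl RV_1R\cdots V_nR\,d\lambda $$
  converges absolutely in the weak sense and has norm at most
  $\prod_j\|V_j\|_D$. For $\|V\|_D<1$ the operator $D+V$ is self
  adjoint, and these bounds let us integrate the Neumann series of its
  resolvent term by term:
  $$ \vartheta(D+V)=\vartheta(D)+\sum_{n\ge1}\Theta_n(V,\dots,V). $$
  Thus $V\mapsto\vartheta(D+V)$ is analytic on the open unit ball. It
  follows that $F_t$ is piecewise $C^1$ and that
  $\dot F_s=\Theta_1(\dot D_s)$.

  Finally let $E=\chi_{\supp k}(D)$, which lies in $\sL^1$
  by~\eqref{Finite}. Then $\dot D_sE\in\aM$, as a norm limit of
  difference quotients, and $\|R\|^2\le(1+\lambda^2)^{-1}$. So the
  integral $E\dot F_sE=-\frac1\pi\int_\Rl R\,(E\dot D_sE)\,R\,d\lambda$
  converges in $\sL^1$. Multiply it by $k(D)$ and take the trace. By
  cyclicity and the identity
  $-\frac1\pi\int_\Rl R^2\,d\lambda=\vartheta'(D)$, we obtain
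  $\tau(\dot F_s\,k(D))=\tau(\dot D_s\,\vartheta'(D)\,k(D))$.
\end{proof}

\end{document}
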